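\documentclass[10pt]{amsart}
\theoremstyle{plain}
\usepackage{amsmath, amssymb, hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\lL}{\mathcal{L}}
\newcommand{\spi}{\mathfrak{s}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\hfhat}{\widehat{HF}}
\newcommand{\hfk}{\widehat{HFK}}
\newcommand{\Deltas}{\overline{\Delta}}

\title{L-space fillings and a maximum principle on the Farey graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Gillespie proved that the non-longitudinal fillings of a rational homology solid torus are all L-spaces exactly when one of them is an L-space and the manifold has genus \(0\). We give a short proof, in which a maximum principle derived from a surgery exact triangle takes the place of Turaev torsion and bordered Floer homology. A separate argument shows that the planar surface can be chosen to have coherently oriented boundary.
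\end{abstract}
\maketitle

\section{Introduction}
For a rational homology sphere \(M\), the ratio
\[\rho(M) = \dim \hfhat(M) \,/\, |H_1(M)|\]
is at least \(1\), and \(M\) is called an \emph{L-space} when \(\rho(M) = 1\). Prompted by a conjecture of Boyer, Gordon and Watson \cite{bgw} that relates this condition to orderings of \(\pi_1(M)\), Rasmussen and Rasmussen \cite{ras} studied how it behaves under Dehn filling. Let \(Y\) be a rational homology \(S^1 \times D^2\), with set of boundary slopes \(Sl(Y)\) and homological longitude \(l\), and put
\[\lL(Y) = \{\alpha \in Sl(Y) \mid Y(\alpha) \text{ is an L-space}\}.\]
As in \cite{ras}, we say that \(Y\) has \emph{genus \(0\)} if a surface of genus \(0\) generates \(H_2(Y, \partial Y)\). The slope \(l\) never lies in \(\lL(Y)\), and Gillespie determined when it is the only slope missing.

\begin{theorem}[{\cite[Theorem 1.1]{gil}}]
\label{thm:main}
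For a rational homology solid torus \(Y\), these two conditions are equivalent.
\begin{enumerate}
\item \(\lL(Y) = Sl(Y) - \{l\}\).
\item \(\lL(Y)\) is nonempty and \(Y\) has genus \(0\).
\end{enumerate}
\end{theorem}

Gillespie starts from the computation of \(\lL(Y)\) in \cite[Theorem 1.6]{ras}, and removes a homological hypothesis from \cite[Proposition 1.9]{ras} by a close analysis of the Turaev torsion. A second proof comes from combining a theorem of Hanselman, Rasmussen and Watson \cite[Theorem 27]{hrw2} with one of Alishahi, Lidman and Lipshitz \cite[Theorem 1.1]{all}. That route uses bordered Floer homology, the classification of bordered invariants by immersed curves and their pairing theorem \cite{hrw}. It also uses two facts about closed manifolds: a twisted exact triangle, and the detection of non-separating spheres by twisted Floer homology.

We show that an exact triangle and the detection of spheres are enough by themselves. From them we deduce the following statement, which makes no mention of L-spaces.

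\begin{theorem}
\label{thm:ratio}
Let \(\mu, \lambda\) be a basis of \(H_1(\partial Y)\) in which \(\lambda\) represents \(l\). These three conditions are equivalent.
\begin{enumerate}
\item[(a)] \(Y\) has genus \(0\).
\item[(b)] \(\dim \hfhat(Y(\mu + k\lambda))\) is a bounded function of \(k \in \Z\).
\item[(c)] \(\rho(Y(\alpha))\) takes the same value at all slopes \(\alpha \neq l\).
\end{enumerate}
\end{theorem}

Theorem \ref{thm:main} is the case in which the common value in (c) is \(1\). Theorem \ref{thm:ratio} can also be read off from \cite{all} and \cite[Proposition 7.11]{hrw}, so our contribution is the proof. Its main step is (b) \(\Rightarrow\) (c), where we observe that the triangle forces a maximum of \(\rho\) to spread along the edges of the Farey graph. The comparison of the fillings \(Y(\mu + k\lambda)\) with the twisted homology of \(Y(\lambda)\) follows the approach of \cite{hm} and \cite{all}. Section \ref{sec:fillings} contains the whole proof of Theorems \ref{thm:main} and \ref{thm:ratio}.

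There is a stricter reading of `genus \(0\)', used in \cite[Corollary 2.9]{gil}, in which the number of boundary components of the surface must equal the order \(g_Y\) of \(\lambda\) in \(H_1(Y)\). Theorem \ref{thm:main} holds for this reading too. The implication (2) \(\Rightarrow\) (1) only gets weaker, and in Section \ref{sec:planar} we prove the converse directly, independently of Section \ref{sec:fillings}.

\begin{theorem}
\label{thm:planar}
If \(\lL(Y) = Sl(Y) - \{l\}\), then \(H_2(Y, \partial Y)\) is generated by a connected planar surface with exactly \(g_Y\) boundary components.
\end{theorem}

Besides \cite{gil}, the closest earlier result is that of Ni and Vafaee \cite{nv} on the Thurston norm of null surgeries on knots in L-spaces. Our argument replaces the torsion calculation of \cite{gil} by a telescoping sum of correction terms.

\section{Fillings of genus zero manifolds}
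\label{sec:fillings}

We begin with notation. Floer homology has coefficients in \(\F = \Z/2\). For a primitive class \(\alpha \in H_1(\partial Y)\), write \(K_\alpha \subset Y(\alpha)\) for the core of the filling and set
\[f(\alpha) = f(-\alpha) = \dim \hfhat(Y(\alpha)).\]
Two classes are \emph{adjacent} if they form a basis of \(H_1(\partial Y)\). We identify \(Sl(Y) - \{l\}\) with the set \(V\) of primitive classes \(\alpha = n\mu + k\lambda\) with \(n > 0\), and write \(n = n(\alpha)\). The classes with \(n(\alpha) = 1\) are \(\mu_k = \mu + k\lambda\). Since \(\lambda\) is torsion in \(H_1(Y)\),
\begin{equation}
\label{eq:order}
|H_1(Y(\alpha))| = n(\alpha)\, |H_1(Y(\mu))| \qquad \text{for } \alpha \in V.
\end{equation}

Let \(R = \F[t, t^{-1}]\), and let \(\widehat{CF}(Y(\beta); R)\) be the twisted Floer complex in which \(a \in H_2(Y(\beta))\) acts as \(t^{a \cdot K_\beta}\). This is a finitely generated free complex over \(R\), and tensoring it with an \(R\)-module gives Floer homology with coefficients in that module. For \(m \geq 1\), put
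\[f_m(\beta) = \dim_\F \hfhat\big(Y(\beta); R/(t^m - 1)\big).\]
If \(\beta \in V\), then \(H_2(Y(\beta)) = 0\), so the twisting is trivial and \(f_m(\beta) = m f(\beta)\). For \(\beta = \lambda\) we have \(H_2(Y(\lambda)) \cong \Z\), and a generator meets \(K_\lambda\) nontrivially.

We quote two results. The first is due to Ozsv\'ath and Szab\'o (\cite[Section 9]{osprop}, \cite[Theorem 3.1]{osint}). Hedden and Mark state it for arbitrary manifolds with torus boundary.

\begin{theorem}[{\cite[Theorem 5.1]{hm}}]
\label{thm:triangle}
If \(\beta\) and \(\gamma\) are adjacent and \(m \geq 1\), then the groups
\[\hfhat(Y(\gamma)), \qquad \hfhat(Y(\gamma + m\beta)), \qquad \hfhat\big(Y(\beta); R/(t^m-1)\big)\]
form an exact triangle, in one of the two cyclic orders. In particular, each of the numbers \(f(\gamma)\), \(f(\gamma + m\beta)\), \(f_m(\beta)\) is at most the sum of the other two.
\end{theorem}

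(The triangle is usually written for \(HF^+\). It comes from a \(U\)-equivariant quasi-isomorphism with a mapping cone, and restricting to the kernel of \(U\) gives the version above.)

The second result goes back to Ozsv\'ath and Szab\'o \cite{osgenus} and Ni \cite{nisphere}. We use the formulation of Alishahi and Lipshitz, with \(\F(t)\) in place of the Novikov field that extends it.

\begin{theorem}[{\cite[Theorem 1.1]{al}}]
\label{thm:sphere}
Let \(N\) be a closed oriented \(3\)-manifold and \(\omega : H_2(N) \to \Z\) a homomorphism, and let \(a \in H_2(N)\) act on \(\F(t)\) as \(t^{\omega(a)}\). Then \(\hfhat(N; \F(t)) = 0\) if and only if \(N\) contains an embedded sphere \(S\) with \(\omega([S]) \neq 0\).
\end{theorem}

To apply it, we restate the genus condition.

\begin{lemma}
\label{lem:cap}
\(Y\) has genus \(0\) if and only if \(Y(\lambda)\) contains a non-separating sphere.
\end{lemma}
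\begin{proof}
As \(K_\lambda\) has infinite order in \(H_1(Y(\lambda))\), intersecting with \(Y\) gives an isomorphism \(H_2(Y(\lambda)) \to H_2(Y, \partial Y)\). A non-separating sphere generates \(H_2(Y(\lambda))\). Once it is transverse to \(\partial Y\), it meets \(Y\) in a genus \(0\) surface generating \(H_2(Y, \partial Y)\).

Conversely, take such a surface. Its boundary represents a nonzero multiple of \(\lambda\), so each boundary curve is either inessential or of slope \(l\). These curves bound disjoint discs in the filling torus. Capping off gives a union of spheres that generates \(H_2(Y(\lambda))\), and one of these spheres must be non-separating.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ratio}]
(a) \(\Leftrightarrow\) (b). Theorem \ref{thm:triangle} with \(\beta = \pm\lambda\) and \(\gamma = \mu\) gives
\[|f(\mu_{\pm m}) - f_m(\lambda)| \leq f(\mu),\]
so (b) holds exactly when \(f_m(\lambda)\) is bounded in \(m\). Since \(R\) is a principal ideal domain, \(\widehat{CF}(Y(\lambda); R)\) is a direct sum of \(r\) copies of \(R\) and finitely many complexes \(R \xrightarrow{p_i} R\), where the \(p_i\) are nonzero polynomials and \(r = \dim_{\F(t)} \hfhat(Y(\lambda); \F(t))\). Reducing modulo \(t^m - 1\), we find
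\[rm \leq f_m(\lambda) \leq rm + 2 \sum_i \deg p_i.\]
So (b) is equivalent to \(r = 0\), which is equivalent to (a) by Theorem \ref{thm:sphere} and Lemma \ref{lem:cap}.

(b) \(\Rightarrow\) (c). The integers \(f(\mu_k)\) are bounded, so they attain a maximum \(c\). Define
\[D(\alpha) = c\, n(\alpha) - f(\alpha) \qquad \text{for } \alpha \in V.\]
By \eqref{eq:order}, it is enough to show that \(D\) vanishes identically.

Every \(\alpha \in V\) with \(n(\alpha) \geq 2\) is the sum of two adjacent classes \(\beta, \gamma \in V\), its Farey parents. The case \(m = 1\) of Theorem \ref{thm:triangle} gives \(D(\alpha) \geq D(\beta) + D(\gamma)\). Since \(D(\mu_k) \geq 0\) for all \(k\), induction on \(n(\alpha)\) shows that \(D \geq 0\) on \(V\).

Now let \(\beta, \gamma \in V\) be any adjacent pair. Choose \(m\) so large that \(\gamma' = m\beta - \gamma\) lies in \(V\). Applied to \(\beta\) and \(-\gamma\), Theorem \ref{thm:triangle} gives \(m f(\beta) \leq f(\gamma) + f(\gamma')\). As \(m\, n(\beta) = n(\gamma) + n(\gamma')\), this says
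\[D(\gamma) + D(\gamma') \leq m D(\beta).\]
Hence if \(D\) vanishes at \(\beta\), it vanishes at every class in \(V\) adjacent to \(\beta\).

By the choice of \(c\), the function \(D\) vanishes at some \(\mu_k\). Consecutive classes \(\mu_k\) are adjacent, and every other element of \(V\) is adjacent to its Farey parents, which have smaller \(n\). So the adjacency graph on \(V\) is connected, and \(D = 0\) everywhere.

(c) \(\Rightarrow\) (b). By \eqref{eq:order}, \(|H_1(Y(\mu_k))|\) does not depend on \(k\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Condition (1) says that \(\rho(Y(\alpha)) = 1\) for all \(\alpha \neq l\). Equivalently, (c) holds and \(\rho(Y(\alpha)) = 1\) for some \(\alpha\). By Theorem \ref{thm:ratio}, this is condition (2).
\end{proof}

\section{Planar Seifert surfaces}
\label{sec:planar}

The surface produced by Lemma \ref{lem:cap} may have boundary curves of both orientations. To get the sharper conclusion of Theorem \ref{thm:planar}, we look at the knot \(K = K_\mu\) in \(M = Y(\mu)\). Everything we say about \(\mu\) applies equally to each \(\mu_k\).

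Let \(\phi : H_1(Y) \to \Z\) be the surjection with \(\phi(\mu) > 0\). It is given by intersection with a generator of \(H_2(Y, \partial Y)\), whose boundary is \(\pm g_Y \lambda\), so \(\phi(\mu) = g_Y\). The group \(\hfk(K)\) is graded by relative \(\mathrm{Spin}^c\) structures, which we identify with elements of \(H_1(Y)\). The cosets of \(\langle \mu \rangle\) then correspond to the \(\mathrm{Spin}^c\) structures \(\spi\) on \(M\). We write \(\hfk(K, \spi)\) for the summand belonging to \(\spi\), and \(d(\spi)\) for the correction term of \((M, \spi)\). We use four standard facts.

\begin{enumerate}
\item[(K1)] \cite[Lemmas 2.4 and 2.5]{nw}. The two basepoints give Maslov gradings \(\gr_w\) and \(\gr_z\) on \(\hfk(K, \spi)\), inherited from \(\widehat{CF}(M, \spi)\) and \(\widehat{CF}(M, \spi + [K])\). The Alexander grading \(A = \frac12(\gr_w - \gr_z)\) depends only on the grading \(x \in H_1(Y)\), and \(A(x) - A(y) = \phi(x - y)/g_Y\).

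\item[(K2)] \cite[Theorem 4.1]{osrat}. Let \(C = CFK^\infty(K, \spi)\), with generators \([\mathbf{x}, i, j]\) where \(i \in \Z\) and \(j - i = A(\mathbf{x})\). Then \(C\{i \geq 0\}\) computes \(HF^+(M, \spi)\). For each \(s \in A(\mathbf{x}) + \Z\), the complex \(C\{i \geq 0 \text{ or } j \geq s\}\) computes \(HF^+\) of a large positive surgery on \(K\), in one \(\mathrm{Spin}^c\) structure.

\item[(K3)] \cite[Proposition 2.1]{ras}, following \cite{fjr}. Up to sign and translation, the graded Euler characteristic of \(\hfk(K)\) is \((1 - [\mu])\tau(Y)\). Here \(\tau(Y)\) is the Turaev torsion, viewed as a formal sum of elements of \(H_1(Y)\) with \(\phi\) bounded below.

\item[(K4)] \cite{ninorm}, as stated in \cite[Theorem 2.2]{nw}. Let \(A_{\max}\) and \(A_{\min}\) be the extreme Alexander gradings of \(\hfk(K)\). There is a connected oriented surface \(F \subset Y\), bounded by \(b > 0\) coherently oriented copies of \(\lambda\), with \(A_{\max} - A_{\min} = 1 - \chi(F)/b\).
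\end{enumerate}

The surface in (K4) is connected and non-separating, so it generates \(H_2(Y, \partial Y)\) and \(b = g_Y\). Therefore
\begin{equation}
\label{eq:width}
A_{\max} - A_{\min} = 2 + \frac{2\,\mathrm{genus}(F) - 2}{g_Y},
\end{equation}
and our task is to show that \(A_{\max} - A_{\min} < 2\).

The next lemma is not new. Its rank statement follows from \cite[Section 3]{ras}, and correction terms were related to Alexander gradings in this way by Ni and Wu \cite{nw}. We include a short proof, which adapts an argument of Ozsv\'ath and Szab\'o \cite{oslens}.

\begin{lemma}
\label{lem:simple}
Suppose that \(\lL(Y) = Sl(Y) - \{l\}\). Then each \(\hfk(K, \spi)\) is one-dimensional, and lies in Alexander grading \(\frac12\big(d(\spi) - d(\spi + [K])\big)\).
\end{lemma}
\begin{proof}
Let \(a\) be the top Alexander grading of \(\hfk(K, \spi)\), and let \(G \neq 0\) be the summand in that grading. Take a model of \(C\) generated by a basis of \(\hfk(K, \spi)\), and consider
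\[0 \to C\{i < 0,\ j \geq a - 1\} \to C\{i \geq 0 \text{ or } j \geq a - 1\} \xrightarrow{\ v\ } C\{i \geq 0\} \to 0.\]
The first complex is \(C\{i = -1,\ j = a - 1\}\). Its homology is \(G\), with \(\gr_w\) lowered by \(2\) and with \(U\) acting as zero. By (K2) and the hypothesis, each of the other two has homology a single tower \(\F[U, U^{-1}]/U\F[U]\). The map \(v_*\) commutes with \(U\) and is an isomorphism in high degrees, so it is onto. Its kernel is thus the shifted copy of \(G\). Being nonzero and killed by \(U\), this kernel is the bottom \(\F\) of the first tower, and it lies two degrees below the bottom of the second. So \(G \cong \F\), and \(\gr_w = d(\spi)\) on \(G\).

The hypothesis survives two symmetries. Exchanging the basepoints replaces \((A, \gr_w, \spi)\) by \((-A, \gr_z, \spi + [K])\). Reversing the orientation of \(M\) dualizes \(\hfk\) and negates \(A\), \(\gr_w\), \(\gr_z\) and \(d\). Applying the previous paragraph in all four situations, we see that the top and bottom summands of \(\hfk(K, \spi)\) both have \(\gr_w = d(\spi)\) and \(\gr_z = d(\spi + [K])\). By (K1), both lie in the stated Alexander grading, so \(\hfk(K, \spi) = G\).
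\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:planar}]
Let \(X_k \subset H_1(Y)\) be the support of \(\hfk(K_{\mu_k})\). By Lemma \ref{lem:simple}, it contains exactly one element of each coset of \(\langle \mu_k \rangle\). Each element contributes \(\chi(\hfhat(Y(\mu_k), \spi)) = 1\) to the Euler characteristic. Dividing by \(1 - [\mu_k]\) in (K3), we find that \(\tau(Y)\) is, up to sign and translation, the sum of the elements of
\[S_k = X_k + \Z_{\geq 0}\, \mu_k.\]
So the sets \(S_k\) are translates of one another, and hence \(S_0 + \mu_k \subset S_0\) for every \(k\).

Suppose that \(x, y \in X_0\) and \(y - x = m\mu + k\lambda\). If \(m \geq 2\), then
\[y - \mu = x + \mu_k + (m - 2)\mu \in S_0,\]
which is impossible, because \(S_0\) meets the coset \(y + \Z\mu\) in the ray starting at \(y\). By symmetry \(|m| \leq 1\), and so \(|A(x) - A(y)| \leq 1\) by (K1).

Now fix \(\spi\), and consider the elements of \(X_0\) belonging to the orbit \(\spi + \Z[K]\). Since \([K] = \pm\lambda\) in \(H_1(M)\), any two of them differ by a combination of \(\mu\) and \(\lambda\), so their Alexander gradings differ by at most \(1\). By Lemma \ref{lem:simple}, the sum of these gradings telescopes:
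\[\sum_{\spi' \in \spi + \Z[K]} \tfrac12 \big(d(\spi') - d(\spi' + [K])\big) = 0.\]
Numbers that sum to zero and differ pairwise by at most \(1\) all lie in the open interval \((-1, 1)\). As \(\spi\) was arbitrary, \(A_{\max} - A_{\min} < 2\), and \(F\) is planar by \eqref{eq:width}.
\end{proof}

We also recover the algebraic form of Gillespie's result. Let \(\bar\tau(Y)\) be the image of \(\tau(Y)\) under \([x] \mapsto t^{\phi(x)}\), and let \(\Deltas(Y) = (1 - t)\bar\tau(Y)\), normalized to be a polynomial with nonzero constant term. In \cite[Definition 7.2]{ras}, \(Y\) is called a \emph{generalized solid torus} if it is Floer simple and \(\deg \Deltas(Y) < g_Y\).

\begin{cor}
If \(\lL(Y) = Sl(Y) - \{l\}\), then \(Y\) is a generalized solid torus.
\end{cor}
\begin{proof}
\(Y\) is Floer simple by Lemma \ref{lem:simple}. By (K3) and \eqref{eq:width}, the polynomial \((1 - t^{g_Y})\bar\tau(Y) = (1 + t + \dots + t^{g_Y - 1})\Deltas(Y)\) has degree at most \(g_Y(A_{\max} - A_{\min}) = 2g_Y - 2\).
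\end{proof}

The hypothesis of \cite[Theorem 2.3]{gil}, that \(Y\) is Floer simple with \(\mathcal{D}^\tau_{>0}(Y) = \emptyset\), is equivalent to ours by \cite[Theorem 1.6]{ras}, so that theorem follows as well.

Finally, the choice of \(\F\) is not essential. The implication (2) \(\Rightarrow\) (1) uses only Theorem \ref{thm:triangle} and the elementary `if' half of Theorem \ref{thm:sphere}, and Theorem \ref{thm:planar} uses only (K1)--(K4). These all hold over any field. Hence so does Theorem \ref{thm:main}, and by universal coefficients it also holds for L-spaces defined over \(\Z\).

\end{document}
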